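\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\fre}{{\mathfrak{e}}}
\newcommand{\calM}{{\mathcal{M}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\bigl\langle#1\bigr\rangle}
\newcommand{\Av}[1]{\Bigl\langle#1\Bigr\rangle}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\dist}{dist}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Szeg\H{o}--Widom Asymptotics]{A Direct Proof of Szeg\H{o}--Widom Asymptotics\\ for Finite Gap Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
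We give a short proof of the theorem of Christiansen, Simon and Zinchenko, conjectured by Widom, that the Chebyshev polynomials of a finite gap subset of $\bbR$ have Szeg\H{o}--Widom asymptotics. We compare the Chebyshev polynomial with the Widom minimizer at each fixed degree, by applying the maximum principle to one explicit function. The comparison also yields Widom's asymptotics for the norms, with an explicit error bound.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

Let $\fre\subset\bbR$ be an infinite compact set and let $n\ge1$. Among the monic polynomials of degree $n$, exactly one has the least $\sup$--norm on $\fre$. It is the \textit{Chebyshev polynomial}, $T_n$, and we write $t_n=\norm{T_n}_\fre$. A \textit{gap} of $\fre$ is a bounded component of $\bbR\setminus\fre$, and a \textit{finite gap set} is a finite union of disjoint compact intervals of positive length. In 1969, Widom \cite{Widom} conjectured how $T_n$ behaves off a finite gap set as $n\to\infty$, and Christiansen, Simon and Zinchenko \cite{CSZ1} proved his conjecture. Our purpose is to give a simpler proof. It starts from a classical fact (see \cite[Chapter~3]{Cheney}):

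\begin{theorem}[The Alternation Theorem] \label{t1.1}
$T_n$ is real, and there are points $x_0<x_1<\dots<x_n$ in $\fre$ with $T_n(x_k)=(-1)^{n-k}t_n$.
\end{theorem}

We need only the basic notions of potential theory \cite{Ran}. If $\fre$ has capacity $C>0$ and equilibrium measure $\rho$, its Green's function is
\begin{equation} \label{1.1}
G(z)=\int\log|z-x|\,d\rho(x)-\log C
\end{equation}
It is positive and harmonic on $\bbC\setminus\fre$. The set is \textit{regular} if $G$ is continuous on $\bbC$ and zero on $\fre$. It is a \textit{Parreau--Widom set} if $PW(\fre)$, the sum of the values of $G$ at its critical points, is finite. Finite gap sets have both properties. The following bound is from \cite{CSZ1}; with a less explicit constant, its finite gap case is due to Widom \cite{Widom} and Totik \cite{Totik}. We will use it, so we include a proof, which takes a few lines in our setup.

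\begin{theorem}[Totik--Widom Bound] \label{t1.2}
If $\fre\subset\bbR$ is a regular Parreau--Widom set, then
\begin{equation} \label{1.2}
t_n\le 2\exp(PW(\fre))\,C^n
\end{equation}
\end{theorem}

Now let $\fre$ be a finite gap set and $\Omega=(\bbC\cup\{\infty\})\setminus\fre$. Multivalued functions on $\Omega$ are functions on its universal cover, and they are normalized at a fixed point over $\infty$. Let $B$ be the multivalued analytic function with
\begin{equation} \label{1.3}
|B(z)|=e^{-G(z)},\qquad B(z)=C/z+\mathrm{O}(z^{-2})\ \text{ near }\infty
\end{equation}
Continuation around a loop multiplies $B$ by a phase, and these phases form a character, $\chi$, of the fundamental group of $\Omega$. The \textit{Widom minimizer}, $F_n$, is the function of least $\sup$--norm, $\norm{\cdot}_\Omega$, among the bounded analytic functions with character $\chi^n$ and value $1$ at $\infty$. (Its existence and uniqueness are reproved in Section~\ref{s4}.) One of the competitors is
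\begin{equation} \label{1.4}
L_n=T_nB^n/C^n
\end{equation}
Here is the result conjectured by Widom, which is Theorem~1.9 of \cite{CSZ1}:

\begin{theorem}[Szeg\H{o}--Widom Asymptotics] \label{t1.3}
For every finite gap set $\fre\subset\bbR$, we have $L_n-F_n\to0$ uniformly on compact subsets of the universal cover of $\Omega$.
\end{theorem}

An increasing affine change of variable does not affect these statements, so from now on we suppose that $\min\fre=-1$ and $\max\fre=1$. Along with Theorem~\ref{t1.3}, we will prove:

\begin{theorem} \label{t1.4}
Let $\fre$ be a finite gap set with gaps $K_1,\dots,K_\ell$, and let $A=\pi\sum_j|K_j|^{-1}$. Then for every $n\ge1$,
\begin{equation} \label{1.5}
1-\frac{A}{n}\le\frac{t_n}{2C^n\norm{F_n}_\Omega}\le1
\end{equation}
\end{theorem}

\begin{remarks}
1. That the ratio in \eqref{1.5} tends to $1$ is a theorem of Widom \cite{Widom}. We have not found either inequality in the literature.

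\smallskip

2. The proof also shows that $L_n-F_n=\mathrm{O}(1/n)$ on compact subsets of $\bbC\setminus[-1,1]$; see \eqref{5.8}.
\end{remarks}

We know of two earlier approaches to Theorem~\ref{t1.3}, and both pass to subsequences. The one in \cite{CSZ1} takes as input Widom's theorem on the norms and the continuity of the minimizer as a function of the character. The simpler one is due to Christiansen, Simon, Yuditskii and Zinchenko \cite{CSYZ}; see \cite{Review} for a summary and \cite{CSZ5,ELY} for extensions. It does not assume the norm asymptotics. Instead, it identifies certain limit points as Blaschke products with at most one zero per gap, proves that such products are extremal, and concludes by continuity in the character. That proof also covers many infinite gap sets, which ours does not.

The proof below works with one $n$ at a time. It has no limit points to identify, and it uses neither Blaschke products, nor continuity in the character, nor root asymptotics. Apart from Theorem~\ref{t1.1} and \eqref{1.1}, it needs only textbook complex analysis.

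Like \cite{CSZ1,CSYZ}, we first replace $T_n$ by $W=\frac12\bigl(T_n+\sqrt{T_n^2-t_n^2}\bigr)$, which has constant modulus $t_n/2$ on $\fre$. The difficulty is that $W$ may have a cut in each gap. We regard $W$ as the geometric mean over $\theta$ of the polynomials $T_n-t_n\cos\theta$, so that each cut is the path of a single zero. Holding these zeros fixed gives a trial function for Widom's problem, and this proves the left inequality in \eqref{1.5}. Averaging them separately gives a Herglotz function, and this proves both the right inequality and the pointwise estimate.

Section~\ref{s2} introduces the geometric means, and Section~\ref{s3} proves Theorem~\ref{t1.2}. In Section~\ref{s4}, we restate Widom's problem without characters. Theorems~\ref{t1.3} and~\ref{t1.4} are proven in Section~\ref{s5}.

\section{Geometric Means} \label{s2}

In this section, $\fre$ need not be a finite gap set. We fix $n$ and often omit it from the notation. For $0<\theta<\pi$, Theorem~\ref{t1.1} shows that $T_n-t_n\cos\theta$ changes sign on each $(x_{k-1},x_k)$. Hence
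\begin{equation} \label{2.1}
T_n(z)-t_n\cos\theta=\prod_{k=1}^n(z-y_k(\theta)),\qquad x_{k-1}<y_k(\theta)<x_k
\end{equation}
The zeros are simple, so each $y_k$ is smooth. Letting $\theta$ also tend to $0$ and $\pi$, we see that
\begin{equation} \label{2.2}
\fre\subset T_n^{-1}([-t_n,t_n])\subset[x_0,x_n]
\end{equation}
In particular, $x_0=-1$ and $x_n=1$. Since the $x_k$ belong to $\fre$, each gap lies in one interval $(x_{k-1},x_k)$. Thus \textit{only one of the functions $y_k$ can take values in a given gap} (compare \cite{SY} and \cite[Theorem~2.4]{CSZ1}).

Write $\av{f}=\frac1\pi\int_0^\pi f(\theta)\,d\theta$. The \textit{geometric mean} of a family of polynomials $\prod_{k=1}^p(z-u_k(\theta))$, with $u_k(\theta)\in[-1,1]$, is
\begin{equation} \label{2.3}
\exp\Av{\sum_{k=1}^p\log(z-u_k(\theta))}
\end{equation}
where the logarithms are principal. The exponent jumps by $2\pi ip$ across $(-\infty,-1)$. So \eqref{2.3} is analytic and nonzero on $\bbC\setminus[-1,1]$, real on $\bbR\setminus[-1,1]$, and asymptotic to $z^p$ at $\infty$. We define $W$ to be the geometric mean of the family \eqref{2.1}.

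Let $J(z)=z+\sqrt{z^2-1}$ be the conformal map of $\bbC\setminus[-1,1]$ onto $\{|w|>1\}$. The function $\Gamma=\log|J|$, set equal to $0$ on $[-1,1]$, is continuous on $\bbC$.

\begin{lemma} \label{t2.1}
For $x\in\fre$,
\begin{equation} \label{2.4}
\av{\log|T_n(x)-t_n\cos\theta|}=\log(t_n/2)
\end{equation}
On $\bbC\setminus[-1,1]$,
\begin{equation} \label{2.5}
|W|\ge\frac{t_n}{2},\qquad T_n=W+\frac{t_n^2}{4W}
\end{equation}
\end{lemma}

\begin{proof}
Given $z\in\bbC$, write $T_n(z)=\frac12t_n(w+w^{-1})$ with $|w|\ge1$. Then
\[
T_n(z)-t_n\cos\theta=\tfrac12t_nw\,(1-e^{i\theta}/w)(1-e^{-i\theta}/w)
\]
so the average of the logarithm of its modulus is $\log(t_n|w|/2)$. On $\fre$, we have $|w|=1$, which gives \eqref{2.4}. Off $[-1,1]$, we have $w=J(T_n/t_n)$ by \eqref{2.2}. There $W$ and $\frac12t_nJ(T_n/t_n)$ are analytic, have the same modulus, and are both asymptotic to $z^n$. So they are equal, which gives \eqref{2.5}.
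\end{proof}

\begin{lemma} \label{t2.2}
For all $k$ and $\theta$, we have $|y_k'(\theta)|\le1/n$.
\end{lemma}

\begin{proof}
The function $\Gamma(T_n/t_n)-n\Gamma$ is continuous on $\bbC$, harmonic off $[-1,1]$ (including at $\infty$), and nonnegative on $[-1,1]$. So it is nonnegative everywhere. Near a point of $(-1,1)$, we have $\Gamma=|\Ima\arccos|$. Thus, at $z=x+i\varepsilon$ with $x=y_k(\theta)$, dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$ gives
\[
\frac{|T_n'(x)|}{t_n\sin\theta}\ge\frac{n}{\sqrt{1-x^2}}\ge n
\]
Differentiating $T_n(y_k(\theta))=t_n\cos\theta$ shows that the left side is $1/|y_k'(\theta)|$.
\end{proof}

\begin{remark}
Both lemmas are known in other forms. In the notation of \cite{CSZ1}, $W=\frac12t_nB_n^{-n}$, and \eqref{2.5} is their (2.4). Lemma~\ref{t2.2} is a band length estimate of a kind familiar for periodic Jacobi matrices \cite{DS,SS}. A similar comparison with the convex hull of $\fre$ appears in \cite{BE}.
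\end{remark}

\section{Totik--Widom Bounds} \label{s3}

\begin{proof}[Proof of Theorem~\ref{t1.2}]
Integrate \eqref{2.4} with respect to $\rho$. The integrand is bounded above, so we may exchange the integrals, and \eqref{2.1} and \eqref{1.1} give
\[
\log(t_n/2)=n\log C+\Av{\sum_{k=1}^nG(y_k(\theta))}
\]
The $y_k(\theta)$ in $\fre$ contribute nothing, and each gap contains at most one of the others. Since $G$ vanishes at the ends of a gap, its maximum there is a critical value. So the sum is at most $PW(\fre)$.
\end{proof}

\begin{remark}
This is the argument of \cite[Section~4]{CSZ1}, with the average over $\theta$ in place of the equilibrium measure of $T_n^{-1}([-t_n,t_n])$.
\end{remark}

\section{Widom Minimizers} \label{s4}

From here on, $\fre=\bigcup_{j=0}^\ell[a_j,b_j]$ is a finite gap set, with gaps $K_j=(b_{j-1},a_j)$, $j=1,\dots,\ell$. Let $\calM_n$ be the set of single-valued analytic functions $\phi$ on $\bbC\setminus\fre$ with
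\[
\lim_{z\to\infty}\frac{\phi(z)}{z^n}=1,\qquad \norm{\phi}_\fre\equiv\limsup_{z\to\fre}|\phi(z)|<\infty
\]
Since $|B|\to1$ at $\fre$, the maximum principle gives $\norm{\phi B^n}_\Omega=\norm{\phi}_\fre$. In particular,
\begin{equation} \label{4.1}
|\phi(z)|\le\norm{\phi}_\fre\,e^{nG(z)},\qquad \norm{\phi}_\fre\ge C^n
\end{equation}
The map $\phi\mapsto\phi B^n/C^n$ is a bijection from $\calM_n$ onto the competitors in Widom's problem. So that problem asks us to minimize $\norm{\phi}_\fre$ over $\calM_n$.

The next lemma is Widom's \cite{Widom}. We include it only to be self-contained. The uniqueness argument is that of Fisher \cite{Fisher}, as adapted in \cite{CSYZ}.

\begin{lemma} \label{t4.1}
There is a unique $\Phi\in\calM_n$ of least norm. It is real on $\bbR\setminus\fre$.
\end{lemma}

\begin{proof}
Since $T_n\in\calM_n$, existence follows from \eqref{4.1} and Montel's theorem. Suppose that $\phi\pm u$ are two minimizers, of norm $\tau$, with $u\not\equiv0$. Let $u(z)\sim cz^p$ at $\infty$, where $c\ne0$ and $p$ is an integer. Let $J_0$ be $J$ composed with an affine map of $[a_0,b_0]$ onto $[-1,1]$, so that $J_0$ and $1/J_0$ are bounded near $\fre$. For a suitable small $\delta\in\bbC$, the function $v=\delta u^2J_0^{\,n-2p}$ obeys $v(z)\sim\varepsilon z^n$ at $\infty$ with $\varepsilon>0$, and $|v|\le|u|^2/(2\tau)$ near $\fre$. Thus, near $\fre$,
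\[
|\phi+v|\le\frac{\tau^2+|\phi|^2+|u|^2}{2\tau}=\frac{2\tau^2+|\phi+u|^2+|\phi-u|^2}{4\tau}
\]
So $(\phi+v)/(1+\varepsilon)\in\calM_n$ has norm less than $\tau$, a contradiction. Finally, uniqueness implies that $\overline{\Phi(\bar z)}=\Phi(z)$.
\end{proof}

We thus have $F_n=\Phi B^n/C^n$, and the ratio in \eqref{1.5} is
\begin{equation} \label{4.2}
\kappa\equiv\frac{t_n}{2\norm{\Phi}_\fre}
\end{equation}

\section{Szeg\H{o}--Widom Asymptotics} \label{s5}

For $j=1,\dots,\ell$, let $k(j)$ be the index with $K_j\subset(x_{k(j)-1},x_{k(j)})$, and let
\[
\eta_j(\theta)=\text{the point of $\overline{K_j}$ nearest to $y_{k(j)}(\theta)$}
\]
So $\eta_j(\theta)$ is the zero of $T_n-t_n\cos\theta$ in $K_j$ if there is one, and is an end of $K_j$ otherwise. Let $q$ be the geometric mean of $\prod_{j=1}^\ell(z-\eta_j(\theta))$, and define
\begin{equation} \label{5.1}
\psi=\frac{W}{q},\qquad m=\frac{q}{\sqrt R},\qquad R(z)=\prod_{j=0}^\ell(z-a_j)(z-b_j)
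\end{equation}
Here $\sqrt R$ is the branch analytic on $\bbC\setminus\fre$ and asymptotic to $z^{\ell+1}$. It is real and nonzero on $\bbR\setminus\fre$. We write $\bbC_+$ for the upper half plane.

\begin{lemma} \label{t5.1}
{\rm (a)} $\psi$ extends to a nonvanishing analytic function on $\bbC\setminus\fre$ which is real on $\bbR\setminus\fre$.

{\rm (b)} $\Ima m<0$ on $\bbC_+$. At each $x\in(a_j,b_j)$, $m$ has a limit from $\bbC_+$, and this limit lies on the negative imaginary axis.
\end{lemma}

\begin{proof}
(a) On $\bbC_+$, we have $\psi=\exp\av{\Lambda_\theta}$, where
\[
\Lambda_\theta(z)=\sum_{k=1}^n\log(z-y_k(\theta))-\sum_{j=1}^\ell\log(z-\eta_j(\theta))
\]
The terms whose singularities lie in gaps cancel in pairs. So $\Lambda_\theta$ extends continuously to the gaps, and it is locally bounded there, uniformly in $\theta$. At $x\in K_j$, $\frac1\pi\Ima\Lambda_\theta(x)$ is the number of $y$'s to the right of $x$ minus the number of $\eta$'s to the right of $x$. Since $y_{k(j)}(\theta)>x$ if and only if $\eta_j(\theta)>x$, this difference is $(n-k(j))-(\ell-j)$, an integer \textit{independent of $\theta$}. Hence $\psi$ has continuous, real, nonzero boundary values on $K_j$. As $\psi(\bar z)=\overline{\psi(z)}$, the reflection principle gives (a).

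(b) On $\bbC_+$, $\arg m$ is the average over $\theta$ of
\begin{equation} \label{5.2}
\sum_{j=1}^\ell\arg(z-\eta_j(\theta))-\sum_{j=0}^\ell\frac{\arg(z-a_j)+\arg(z-b_j)}{2}
\end{equation}
The angle $\arg(z-x)\in(0,\pi)$ increases with $x\in\bbR$. Pairing each $\eta_j$ with the interval $[a_j,b_j]$ on its right shows that \eqref{5.2} is negative. Pairing it with the interval on its left shows that \eqref{5.2} exceeds $-\pi$. Finally, a point $x\in(a_j,b_j)$ stays away from all the $\eta$'s, so $m$ has a finite nonzero limit there. The limit of \eqref{5.2} at $x$ is $\pi(\ell-j)-\pi(\ell-j+\frac12)=-\pi/2$.
\end{proof}

The next result is the heart of the proof. Let $d(z)=\dist(z,[-1,1])$.

\begin{proposition} \label{t5.2}
We have $\kappa\le1$ and, for $z\in\bbC\setminus[-1,1]$,
\begin{equation} \label{5.3}
\left|1-\kappa\,\frac{\Phi(z)}{W(z)}\right|\le(1-\kappa)\left(1+\frac{2}{d(z)}\right)^{\ell+1}
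\end{equation}
\end{proposition}

\begin{proof}
Consider
\begin{equation} \label{5.4}
h=m\left(1-\kappa\,\frac{\Phi}{W}\right)=m-\kappa\,\frac{\Phi}{\psi\sqrt R}
\end{equation}
We claim that $\Ima h\le0$ on $\bbC_+$. Let $z\in\bbC_+$ approach a real point $x$.

If $x\notin\fre$, use the second form in \eqref{5.4}. Its last term is continuous and real at $x$, by Lemmas~\ref{t4.1} and~\ref{t5.1}(a), while $\Ima m<0$. So $\limsup\Ima h\le0$.

If $x\in(a_j,b_j)$, use the first form. By \eqref{2.5} and \eqref{4.2}, $\limsup|\kappa\Phi/W|\le1$. So every limit value of $1-\kappa\Phi/W$ has nonnegative real part, while $m$ tends to a point of the negative imaginary axis. Again, $\limsup\Ima h\le0$.

If $x$ is a zero of $R$, the first form gives $h=\mathrm{O}(|z-x|^{-1/2})$. Also, $h\to0$ at $\infty$. The function
\[
s(z)=\sum_{R(x)=0}\Rea\bigl[(-i(z-x))^{-3/4}\bigr]
\]
is harmonic on $\bbC_+$, and each term is at least $\cos(3\pi/8)|z-x|^{-3/4}$. So, for any $\varepsilon>0$, $\Ima h-\varepsilon s$ has nonpositive $\limsup$ at every point of $\bbR\cup\{\infty\}$. The maximum principle now proves the claim.

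The function $h$ is analytic off $[-1,1]$, real on $\bbR\setminus[-1,1]$, and equal to $(1-\kappa)/z+\mathrm{O}(z^{-2})$ near $\infty$. By the Herglotz representation,
\[
h(z)=\int_{[-1,1]}\frac{d\mu(x)}{z-x}
\]
for a nonnegative measure $\mu$ of total mass $1-\kappa$. Therefore $\kappa\le1$ and $|h|\le(1-\kappa)/d$. Since $|q|\ge d^{\,\ell}$ and $|\sqrt R|\le(d+2)^{\ell+1}$, dividing by $|m|$ gives \eqref{5.3}.
\end{proof}

\begin{remark}
For fixed $\theta$, $-\prod_j(z-\eta_j(\theta))/\sqrt R$ is one of the reflectionless Herglotz functions of Craig \cite{Craig}. Such functions are a known tool for extremal problems on $\Omega$; see \cite{Yud,VY}. The extra step here is to take their geometric mean, chosen so that its cuts cancel those of $W$ exactly. This is why we need not pass to a limit in which the cuts have shrunk to points.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t1.4}]
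It remains to show that $\kappa\ge1-A/n$, and we may suppose that $n>A$. Let $[\alpha_j,\beta_j]\subset\overline{K_j}$ be the closure of the range of $\eta_j$. By Lemma~\ref{t2.2}, $\beta_j-\alpha_j\le\pi/n<|K_j|$. Put
\[
\lambda_j=\left(1-\frac{\beta_j-\alpha_j}{|K_j|}\right)^{-1}\ge1,\qquad\lambda=\prod_{j=1}^\ell\lambda_j
\]
and define $\xi_j\in\overline{K_j}$ by
\[
\xi_j-b_{j-1}=\lambda_j(\alpha_j-b_{j-1}),\qquad a_j-\xi_j=\lambda_j(a_j-\beta_j)
\]
The two conditions agree, since their right sides add up to $|K_j|$. The first (for $x\le b_{j-1}$) and the second (for $x\ge a_j$) imply that
\begin{equation} \label{5.5}
|x-\xi_j|\le\lambda_j|x-\eta_j(\theta)|,\qquad x\in\fre
\end{equation}
In particular, if $\eta_j(\theta)$ is an end of $K_j$, then it equals $\xi_j$. Otherwise, it is a zero of $T_n-t_n\cos\theta$. So
\[
P_\theta(z)=(T_n(z)-t_n\cos\theta)\prod_{j=1}^\ell\frac{z-\xi_j}{z-\eta_j(\theta)}
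\]
is a monic polynomial of degree $n$, and $|P_\theta|\le\lambda|T_n-t_n\cos\theta|$ on $\fre$.

The geometric mean of the $P_\theta$ is $\phi=\psi\prod_j(z-\xi_j)$, which is analytic on $\bbC\setminus\fre$ by Lemma~\ref{t5.1}(a). Off $[-1,1]$, $\log|\phi|=\av{\log|P_\theta|}$. This average is upper semicontinuous on $\bbC$ by Fatou's lemma, and it is at most $\log(\lambda t_n/2)$ on $\fre$ by \eqref{2.4}. Thus $\phi\in\calM_n$ and
\begin{equation} \label{5.6}
\norm{\Phi}_\fre\le\norm{\phi}_\fre\le\lambda t_n/2
\end{equation}
Hence $\kappa\ge1/\lambda\ge1-\sum_j(\beta_j-\alpha_j)/|K_j|\ge1-A/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1.3}]
By \eqref{2.5}, on $\bbC\setminus[-1,1]$,
\begin{equation} \label{5.7}
T_n-\Phi=\frac{t_n^2}{4W}+W\left(1-\kappa\,\frac{\Phi}{W}\right)-(1-\kappa)\Phi
\end{equation}
The first term has modulus at most $t_n/2$. Since $\norm{\Phi}_\fre\le\norm{T_n}_\fre=t_n$, \eqref{4.1} bounds both $|T_n|$ and $|\Phi|$ by $t_ne^{nG}$, and so $|W|\le\frac32t_ne^{nG}$. Multiply \eqref{5.7} by $B^n/C^n$ and use \eqref{5.3}, \eqref{1.5} and \eqref{1.2}. On every sheet over $\bbC\setminus[-1,1]$, we get
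\begin{equation} \label{5.8}
|L_n(z)-F_n(z)|\le e^{PW(\fre)}\left[e^{-nG(z)}+\frac{5A}{n}\left(1+\frac{2}{d(z)}\right)^{\ell+1}\right]
\end{equation}
which tends to $0$. As in \cite{CSZ1}, we finish with Vitali's theorem. The functions $L_n-F_n$ are analytic on the whole universal cover and bounded there by $2t_n/C^n\le4e^{PW(\fre)}$. They tend to $0$ on an open subset, so they tend to $0$ uniformly on all compact subsets.
\end{proof}

\end{document}
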